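# Duality and exact mobility edges in generalized Aubry-André models beyond the cosine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mobility edges (MEs), the energies that divide extended from localized states, are known exactly for a few quasiperiodic chains built from the cosine. Two of them, one with exponential hopping and one with a deformed on-site potential, are Fourier duals. We replace the cosines in the hopping and in the potential of both models by general functions. For Diophantine frequencies and almost every phase, we prove that a single ME separates absolutely continuous spectrum from Anderson localization. When the two functions coincide, a second duality fixes this ME exactly at the value known for the cosine. The result covers two infinite-dimensional classes: functions near the cosine at all coupling strengths, and arbitrary even analytic functions with one nondegenerate maximum and minimum when the deformed potential is a narrow, weak peak. We also determine the localization length around the ME. It diverges with exponent one and, unlike the exact ME, can depend on the frequency.

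## I. Introduction

A static potential can stop the spreading of a quantum particle [1]. When it does so in only part of the spectrum, the boundary is called a mobility edge (ME). Quasiperiodic chains are the simplest systems in which this boundary can be studied exactly. The Aubry-André (AA) chain [2] has a localization transition fixed by self-duality, but all its states localize together.

Two deformations of the AA chain have exact MEs. Put $x_n=2\pi\beta n+\theta$, with $\beta$ irrational. Model I, due to Biddle and Das Sarma [3], is

$$Eu_n=t_1\sum_{n'\ne n}e^{-p|n-n'|}u_{n'}+V\cos x_n\,u_n, \tag{1}$$

with ME

$$E_{1c}=V\cosh p-t_1. \tag{2}$$

Model II, due to Ganeshan, Pixley and Das Sarma [4] and realized with cold atoms [5], is

$$Eu_n=t_2(u_{n+1}+u_{n-1})+\frac{2\lambda\cos x_n}{1-\alpha\cos x_n}u_n, \tag{3}$$

with ME

$$E_{2c}=2(t_2-\lambda)/\alpha. \tag{4}$$

We take all parameters positive. The other signs follow from $u_n\to(-1)^nu_n$, $\theta\to\theta+\pi$ and $E\to-E$.

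Wang, Xia, Wang, Zheng and Liu [6] showed that the two models are Fourier duals and computed the localization length of Model II. The spectral types on both sides of (2) and (4) were then established for Diophantine $\beta$ [7]. Other solved models include a family containing both (1) and (3) [8], mosaic chains [7] and networks [9]. In each of these, the problem at fixed energy reduces to one whose coefficients are rational in a cosine.

Away from such models, MEs have been located by commensurate approximants [10] or by an approximate ansatz [11]. Chains whose hopping and potential have matching harmonics are self-dual at one coupling [11–13], but that condition does not depend on energy. Coexistence of extended and localized states has been proved near the critical AA chain [14] and for peaked potentials [15]. General tools for long-range operators are also available [16,17]. To our knowledge, they have not produced an exact ME outside the solvable cases.

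Two questions remain. Do (2) and (4) depend on the cosine at all? And can one prove that a self-dual energy is the only ME when no closed formula for the Lyapunov exponent is available? We show that (2) and (4) hold for infinite-dimensional families in which both the hopping and the potential have arbitrarily many harmonics. We also show that a unique sharp ME survives when the self-duality is broken.

## II. Analytical results

### A. Derivation of the dual relations

Write $\omega=2\pi\beta$ and $(Su)_n=u_{n+1}$. For a periodic function $F(x)=\sum_mF_me^{imx}$ with mean $\langle F\rangle$, let $F(\hat x)$ be multiplication by $F(x_n)$. Let $F(\hat k)=\sum_mF_mS^m$ be the hopping with dispersion $F$.

Given real, even, analytic $2\pi$-periodic functions $f$ and $h$, we generalize Models I and II to

$$\begin{aligned}
t_1\Big[\frac{\sinh p}{\cosh p-h(\hat k)}-1\Big]+Vf(\hat x)&=VH_{\rm I}-t_1,\\
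2t_2f(\hat k)+\frac{2\lambda h(\hat x)}{1-\alpha h(\hat x)}&=2t_2H_{\rm II}-\frac{2\lambda}{\alpha},
\end{aligned} \tag{5}$$

where

$$H_{\rm I}=f(\hat x)+v(\hat k),\qquad H_{\rm II}=f(\hat k)+v(\hat x),\qquad v=\frac{c}{b-h}. \tag{6}$$

Here $(b,c)=(\cosh p,\ t_1\sinh p/V)$ for Model I and $(b,c)=(1/\alpha,\ \lambda/(t_2\alpha^2))$ for Model II. We assume $c>0$ and $b>\max h$. The choice $f=h=\cos$ gives back (1) and (3). We denote the energy of the operators (6) by $a$. Both (2) and (4) then read $a=b$.

These operators belong to the von Neumann algebra $\mathcal M$ of bounded measurable families satisfying $X_{\theta+\omega}=SX_\theta S^{-1}$. Its trace is $\operatorname{tr}X=\int\langle0|X_\theta|0\rangle\,d\theta/2\pi$. Aubry duality is the trace-preserving automorphism $\mathcal F:(\hat x,\hat k)\mapsto(\hat k,-\hat x)$.

Since $H_{\rm I}=\mathcal F(H_{\rm II})$, the two models share their spectrum $\Sigma$ and their integrated density of states $N(a)=\operatorname{tr}1_{(-\infty,a)}(H_{\rm II})$. Substitution also gives the usual correspondence of states:

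**(F)** If $e^{ikn}\psi(x_n)$, with $\psi\not\equiv0$ analytic, solves $H_{\rm II}u=au$, then the Fourier coefficients of $\psi$ form an exponentially decaying eigenvector of $H_{\rm I}$ with eigenvalue $a$ at phase $\theta=k$.

The second duality exchanges the energy $a$ with the parameter $b$. For $a>\max f$, define the *partner* models by $(f,a)\leftrightarrow(h,b)$:

$$\tilde H_{\rm II}=h(\hat k)+\tilde v(\hat x),\qquad \tilde H_{\rm I}=\mathcal F(\tilde H_{\rm II}),\qquad \tilde v=\frac c{a-f}.$$

A tilde always refers to the partner. We call $X$ and $Q^*XQ$ *congruent* when $Q\in\mathcal M$ is invertible. For self-adjoint $X$, congruence preserves invertibility and the trace of the negative spectral projection (Sylvester's law of inertia).

**Lemma 1.** We have

$$(H_{\rm II}-a)\,[b-h(\hat x)]=[a-f(\hat k)]\,(\tilde H_{\rm I}-b). \tag{7}$$

Moreover, $H_{\rm II}-a$ and $\tilde H_{\rm I}-b$ are congruent. Hence $N(a)=\tilde N(b)$, and $a\in\Sigma$ if and only if $b\in\tilde\Sigma$.

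*Proof.* The operators $X=a-f(\hat k)$ and $Y=b-h(\hat x)$ are positive and invertible. We have $H_{\rm II}-a=cY^{-1}-X$ and $\tilde H_{\rm I}-b=cX^{-1}-Y$, so both sides of (7) equal $c-XY$. With $Z=X^{1/2}Y^{1/2}$, the two operators are congruent to $c-Z^*Z$ and $c-ZZ^*$. These are unitarily equivalent by polar decomposition. ∎

For the cosine, (7) is the weighted duality of Refs. [3,4,8]. For any $f=h$, it makes the model self-dual at $a=b$.

This essentially exhausts such self-dualities. Let $f$ and $v$ be any nonconstant even continuous functions, and suppose

$$\Lambda(\hat k)[f(\hat k)+v(\hat x)-E]=[f(\hat x)+v(\hat k)-E]\,W(\hat x)$$

with continuous nonvanishing weights $\Lambda$ and $W$. Every $\hat k$ stands to the left of every $\hat x$, so the identity holds for numbers $k$ and $x$. Evaluating it at two momenta with $v(k_1)\ne v(k_2)$ shows that $W$, and then $fW$, are affine functions of $v$. Thus $v$ is a Möbius function of $f$. It is either affine in $f$, or equal to $c/(b-f)$ plus a constant for some real $b$ and $c$.

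### B. Localization lengths and mobility edges

Self-duality alone does not imply that a transition occurs, or that it occurs only once. We determine the spectral types in two regimes. Each comes with an energy window $[a_0,a_1]$ around $b$.

**Regime A (near the cosine, all couplings).** Fix any $1<a_0<b<a_1$. Let

$$f(x)=\cos x+\sum_{n\ge2}f_n\cos nx,\qquad \sum_{n\ge2}|f_n|R^n\le1,$$

and let $h$ satisfy the same condition, with $R\ge R_0(a_0,b,a_1)$. The coupling $c>0$ is arbitrary.

**Regime B (general shape, narrow weak peak).** Let $f$ and $h$ have no critical points except a nondegenerate maximum at $0$ and a nondegenerate minimum at $\pi$. Affine changes of $f$ and $h$ can be absorbed into $(a,b,c)$, so we set $f(0)=h(0)=1$ and $f''(0)=h''(0)=-1$. Let

$$b=1+\kappa,\qquad0<\kappa\le\mu,\qquad0<c\le\mu\kappa,$$

with $\mu\le\mu_0(f,h)$. Put $a_0=1+\kappa/4$ and $a_1=1+4\mu$.

The thresholds $R_0$ and $\mu_0$ are fixed in Appendix B and do not depend on $\beta$.

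**Theorem.** Let $\beta$ be Diophantine and assume Regime A or B. There is $a_c\in(a_0,a_1)$ such that the following hold for almost every $\theta$.

1. Below $a_c$, the spectrum of $H_{\rm II}$ is purely absolutely continuous. Above $a_c$, it is pure point with exponentially decaying eigenstates. For $H_{\rm I}$ the two sides are exchanged.
2. If $f=h$, then $a_c=b$. The MEs of the models (5) are then exactly (2) and (4).
3. Every eigenstate of either model with energy $a\in[a_0,a_1]$ satisfies
$$\limsup_{n\to\pm\infty}\frac{\ln|u_n|}{|n|}=-\frac1{\xi(a)}=-|\Gamma(a)|, \tag{8}$$
where $\Gamma$, defined in (11), has a simple zero at $a_c$.

The proof reduces the chain at each energy to a nearest-neighbor chain. A determinant invariant under $\mathcal F$ then decides whether the model or its partner is extended.

**Known results used.** Let $D(X)=\operatorname{tr}\ln|X|$ be the logarithm of the Fuglede–Kadison determinant.

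**(D)** $D$ is additive on products and invariant under $\mathcal F$ and adjoints. If $\|X\|<1$, then $D(1+X)=\operatorname{Re}\operatorname{tr}\ln(1+X)$ [18]. One has $D(X+Y)\le\operatorname{tr}\ln(|X|+\|Y\|)$ [19]. If $X(z)$ is holomorphic, then $D(X(z))$ is subharmonic [20].

Next let $J=S+S^{-1}+q(\hat x)$, with $q$ real analytic and with integrated density of states $N_J$. Its transfer matrix at zero energy is

$$T(x)=\begin{pmatrix}-q(x)&-1\\1&0\end{pmatrix},$$

with fibered rotation angle $k=\pi[1-N_J(0)]$. Let $\gamma(\epsilon)$ be the Lyapunov exponent of $T(x+i\epsilon)$.

**(G)** The function $\gamma$ is even, convex and piecewise linear with integer slopes. If $0$ lies in the spectrum of $J$ and $\gamma$ is constant near $\epsilon=0$, then $\gamma=0$ there [14,21]. In that case $J$ is called *subcritical*.

**(R)** Call $k$ *admissible* if $(\beta,k/2\pi)$ is a Diophantine vector. For Diophantine $\beta$, almost every $k$ is admissible. If $J$ is subcritical and its rotation angle $k$ is admissible, there is an analytic $SL(2,\mathbb R)$-valued $B$, homotopic to a constant, such that $B(x+\omega)^{-1}T(x)B(x)$ is the rotation by $k$ [22]. In particular, $Ju=0$ has analytic Bloch solutions with quasimomenta $\pm k$.

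**Reduction to nearest neighbors.** Let $\mathcal A$ be the Banach algebra of series $X=\sum_nX_n(\hat x)S^n$ whose coefficients are periodic, real on the real axis and analytic for $|\operatorname{Im}x|<\sigma$. Its norm is

$$\|X\|_{\mathcal A}=\sum_ne^{\eta n}\sup|X_n|,\qquad\eta>0.$$

Let $\mathcal A_+$ and $\mathcal A_-$ be the subalgebras with $n\ge0$ and $n\le0$. Write $X_{[\eta]}$ for the result of substituting $S\to e^\eta S$, and $X^{(\epsilon)}$ for that of $\hat x\to\hat x+i\epsilon$.

A self-adjoint $K$ is *factorable with width* $\sigma$ if, for all $\eta$ in some open interval,

$$K=M_-S(1+X)M_+,\qquad\|X\|_{\mathcal A}\le\tfrac14. \tag{9}$$

Here $M_\pm$ depend only on $S$ and are invertible in $\mathcal A_\pm$. The constant term of $M_+$ is $1$, and that of $M_-$ is some $m>0$.

**Lemma 2.** Let $\beta$ be Diophantine and let $K$ be factorable with width $\sigma$. Then $Q^*KQ=J$ for a nearest-neighbor operator $J$ as above, where $Q$ is invertible in $\mathcal A_+$ for every smaller width. The number

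$$\tau(K):=D(K_{[\eta]})-\eta=\ln m+\operatorname{Re}\operatorname{tr}\ln(1+X_{[\eta]})$$

does not depend on $\eta$, and

$$D(K^{(\epsilon)})=\tau(K)+\gamma(\epsilon),\qquad|\epsilon|<\sigma. \tag{10}$$

The proof is in Appendix A. From now on we write

$$K=H_{\rm II}-a,\qquad\tilde K=\tilde H_{\rm II}-b,\qquad\ell_F(e)=\langle\ln|e-F|\rangle.$$

When both $K$ and $\tilde K$ are factorable, define

$$\Gamma(a)=[\ell_h(b)+\tau(K)]-[\ell_f(a)+\tau(\tilde K)]. \tag{11}$$

Passing to the partner reverses the sign of $\Gamma$.

**A test for subcriticality.** The potential $v$ has complex poles, so we clear the denominator and set

$$P(z)=[a-f(\hat k)][b-h(\hat x+z)]-c,\qquad G(\epsilon)=D(P(i\epsilon))-\ell_h(b)-\tau(K). \tag{12}$$

The function $G$ is defined throughout the strip of analyticity of $h$.

**Lemma 3.** Let $a\in\Sigma$, and let $K$ be factorable with a width $\sigma$ inside that strip. Then $G$ is convex and equals $\gamma$ for $|\epsilon|<\sigma$. If $G(\eta)<\eta$ for some $\eta>0$, then $J$ is subcritical.

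*Proof.* The function $D(P(z))$ is subharmonic and independent of $\operatorname{Re}z$, so $G$ is convex. We have $P(i\epsilon)=-K^{(\epsilon)}[b-h(\hat x+i\epsilon)]$. For $|\epsilon|<\sigma$ the last factor contributes $\ell_h(b)$, because $b-h$ has no zeros in that strip. Equation (10) gives $G=\gamma$ there.

Now $G(0)\ge0$ and $G(\eta)<\eta$, so the slope of $G$ at $0^+$ is less than one. By (G) this slope is zero. Since $a\in\Sigma$, the operator $J$ is not invertible, and (G) gives subcriticality. ∎

The assumptions of the two regimes enter only through the next lemma, proved in Appendix B. In Regime A we first set aside large couplings. If $c>(a_1+2)(b+2)$, then $H_{\rm II}\ge-2+c/(b+2)>a_1$. In that case we put $a_c=b$ and use only part (iii).

**Lemma 4.** There is an interval of $\eta$, lying beyond all the widths below and inside the strips of analyticity of $f$ and $h$, for which the following hold.

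- (i) For $a\in[a_0,a_1]$, both $K$ and $\tilde K$ are factorable, with widths $\sigma>\Gamma(a)$ and $\tilde\sigma>-\Gamma(a)$. On this window $\Gamma'<0$, and $\Gamma(a_0)>0>\Gamma(a_1)$.
- (ii) For $a\in\Sigma$ with $a<a_0$, $K$ is factorable and $G(\eta)<\eta$.
- (iii) For $a\in\Sigma$ with $a>a_1$, $\tilde K$ is factorable and $\tilde G(\eta)<\eta$.

**Proof of the theorem.** Let $a_c$ be the unique zero of $\Gamma$. If $f=h$ and $a=b$, the model is its own partner, so $\Gamma(b)=0$. This proves statement 2.

For $a$ in the window, $P(i\eta)=-[a-f(\hat k)]\,\mathcal F(\tilde K_{[\eta]})$. Taking determinants, and repeating the step for the partner, gives

$$G(\eta)=\eta-\Gamma(a),\qquad\tilde G(\eta)=\eta+\Gamma(a). \tag{13}$$

Lemmas 1, 3 and 4 now cover every $a\in\Sigma\setminus\{a_c\}$. If $a<a_c$, then $K$ is congruent to a subcritical chain. If $a>a_c$, then $\tilde K$ is. By Lemma 1, the rotation angle is $k=\pi[1-N(a)]$ in both cases.

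Suppose that $k$ is admissible. The operator $Q$ maps analytic Bloch waves to analytic Bloch waves with the same quasimomentum.

- For $a<a_c$, (R) and (F) give exponentially decaying eigenvectors of $H_{\rm I}$ with eigenvalue $a$ at the phases $\theta=\pm k$.
- For $a>a_c$, they give such eigenvectors of $\tilde H_{\rm I}$ with eigenvalue $b$. By (7), multiplication by $b-h(\hat x)$ turns these into eigenvectors of $H_{\rm II}$ with eigenvalue $a$.

Appendix C shows that these eigenvectors are complete on their side of $a_c$, and that the dual model is absolutely continuous there. This proves statement 1. Appendix D proves statement 3. ∎

### C. Examples

**Both phases occur.** Long plane-wave trial states show that the convex hull of $\Sigma$ contains $f(k)+\langle v\rangle$ for every $k$. Hence a positive fraction of the states lies on each side of $a_c$ whenever

$$\min f<a_c-c\,\langle(b-h)^{-1}\rangle<\max f. \tag{14}$$

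In Regime A this holds for an interval of couplings. In Regime B it holds for $C\kappa^{3/2}<c\le\mu\kappa$, a nonempty range when $\kappa$ is small. As in the original models, $a_c$ may fall in a spectral gap.

**Chains far from the cosine.** Regime B includes $f=h=\cos x+\varrho\cos2x$ for every $|\varrho|<1/4$. The chain with first-neighbor hopping $t_2$, second-neighbor hopping $\varrho t_2$ and potential $2\lambda f/(1-\alpha f)$ therefore has its ME exactly at (4). This requires $1-\alpha\max f$ to be small and positive, and $\lambda/t_2$ to be small in comparison with it. Gaussian hopping $e^{-n^2/l^2}$ of any range $l$ is also covered, since Jacobi's triple product shows that its dispersion has the required shape.

**The cosine.** For $f=h=\cos$, the window is arbitrary and $\tau=-\ln2$. Thus

$$\Gamma(a)=\operatorname{arccosh}b-\operatorname{arccosh}a.$$

For Model II this reproduces the localization length of Ref. [6]. For Model I it gives $1/\xi=p-\operatorname{arccosh}[(E+t_1)/V]$ when $1<(E+t_1)/V<\cosh p$.

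**Dependence on the frequency.** In Regime A, put $w=a-v$. Expanding $\tau$ by means of (B2), to first order in $f_2$ and $f_3$, gives

$$\tau(K)=-\ln2+2f_2\langle w\rangle+f_3\big[4\langle w(x)w(x+\omega)\rangle-1\big]+\cdots. \tag{15}$$

Take $f=h=\cos x+f_3\cos3x$, and write $b=\cosh s$ and $a=\cosh s'$. The frequency-dependent part of $\Gamma$ at first order is

$$8f_3c^2\sum_{n\ge1}\cos(n\omega)\Big[\frac{e^{-2ns}}{\sinh^2s}-\frac{e^{-2ns'}}{\sinh^2s'}\Big].$$

The localization length therefore depends on $\beta$, while the ME stays at $a=b$.

**Broken self-duality.** For $f=\cos x+f_2\cos2x$ and $h=\cos x+h_2\cos2x$, Eqs. (11) and (15) give

$$a_c=b+(f_2-h_2)(2b^2-1-2c)+O(f_2^2+h_2^2).$$

The ME remains sharp and unique, but in general it moves.

## III. Summary and discussion

The exact MEs (2) and (4) follow from a symmetry that exchanges the energy with the deformation parameter. This symmetry needs only that the hopping and the potential be built from the same function. In two infinite-dimensional classes, we proved that its fixed point is the only boundary between absolutely continuous and localized spectrum. Together with the Fourier duality of Ref. [6], this determines the spectral types of both models and their localization lengths around the ME.

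The theorem concerns Diophantine frequencies and almost every phase, and we have not optimized $R_0$ or $\mu_0$. Lemma 1 holds for all $f$ and $h$. We make no claim that the self-dual energy is an ME outside the two regimes.

## Appendix A: Reduction to a nearest-neighbor chain

We use a Wiener–Hopf factorization of Gohberg–Krein type [23]. Let $\Pi_+$ keep the strictly positive powers of $S$. Iteration solves

$$Y=-\Pi_+[X(1+Y)]$$

with $\|Y\|_{\mathcal A}\le1/3$, and the resulting series is the same for all $\eta$. Then $(1+X)(1+Y)=1+Z$, where $Z\in\mathcal A_-$ and $\|Z\|_{\mathcal A}\le1/3$.

The element $Q_0=M_+^{-1}(1+Y)$ is invertible in $\mathcal A_+$, and

$$KQ_0=M_-S(1+Z). \tag{A1}$$

The coefficients of $K$ and $Q_0^{\pm1}$ are absolutely summable, so these are bounded operators.

Since $Q_0^*$ contains no positive powers of $S$, the product $Q_0^*KQ_0$ contains no power above the first. It is self-adjoint, and hence tridiagonal. Its coefficient of $S$ is

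$$d(x)=m[1+Z_0(x+\omega)],$$

which has positive real part throughout the strip.

The equation $r(x)+r(x+\omega)=-\ln d(x)$ has an analytic solution in every narrower strip. Indeed, its divisors satisfy $|1+e^{in\omega}|\ge|1-e^{2in\omega}|/2$, and $\beta$ is Diophantine. With $Q=Q_0e^{r(\hat x)}$, the operator $J=Q^*KQ$ has unit hopping.

Jensen's formula gives $D((M_-)_{[\eta]})=\ln m$ and $D((M_+)_{[\eta]})=D(M_+)=0$. Also $\operatorname{tr}Y^j=0$ and $\operatorname{tr}Z_{[\eta]}^j=\langle Z_0^j\rangle$. Taking determinants in (A1) gives $\tau(K)=\langle\ln d\rangle$, which is independent of $\eta$. In the same way, $Q^{(\epsilon)}$ and $(Q^*)^{(\epsilon)}$ both have $D=\langle r\rangle=-\tau(K)/2$. Hence

$$D(K^{(\epsilon)})=\tau(K)+D(J^{(\epsilon)}).$$

Finally, consider the self-adjoint block Jacobi operator

$$\begin{pmatrix}0&J^{(\epsilon)}\\(J^{(\epsilon)})^*&0\end{pmatrix}.$$

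Its hopping matrix has determinant of modulus one. The Thouless formula [24] therefore equates, at zero energy, the sum of its nonnegative Lyapunov exponents with the integral of $\ln|E|$ against its density of states per site. Its transfer matrix splits into $T(x+i\epsilon)$ and the complex conjugate, so the formula reads $2\gamma(\epsilon)=2D(J^{(\epsilon)})$. This proves (10). ∎

## Appendix B: Estimates in the two regimes

Let $F$ have only nondegenerate critical points. The fraction of $x$ with $|e-F(x)|<u$ is then at most $C\sqrt u$, uniformly in real $e$. Consequently

$$\langle\ln(|e-F|+\delta)\rangle-\ell_F(e)\le C\int_0^\infty\frac{\delta\sqrt u\,du}{u(u+\delta)}=C\pi\sqrt\delta. \tag{B1}$$

### 1. Regime A

Constants here depend only on $a_0$, $b$ and $a_1$. Take $R/4<e^\eta<R/2$. With $w=a-v$, Eq. (9) holds for $M_-=1/2$, $M_+=1$ and

$$X=S^{-1}\Big[S^{-1}-2w(\hat x)+\sum_{n\ge2}f_n(S^n+S^{-n})\Big]. \tag{B2}$$

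If $|w|\le C$ in the strip of width $\sigma$, then $\|X\|_{\mathcal A}=O(1/R)$. So $K$ is factorable for large $R$, and $\tau(K)=-\ln2+O(1/R)$. If $\partial_aw$ is also bounded, then $\partial_a\tau(K)=O(1/R)$. The same applies to $\tilde K$. We also use

$$\ell_{\cos}(e)=\operatorname{arccosh}\max(1,|e|)-\ln2.$$

*Part (i).* Here $c\le(a_1+2)(b+2)$. Choose

$$\sigma=\operatorname{arccosh}b-\tfrac12\operatorname{arccosh}a_0,\qquad\tilde\sigma=\operatorname{arccosh}a-\tfrac12\operatorname{arccosh}a_0.$$

For large $R$, the functions $v$ and $\tilde v$ are uniformly bounded in these strips. Hence

$$\Gamma(a)=\operatorname{arccosh}b-\operatorname{arccosh}a+O(1/R)$$

in $C^1[a_0,a_1]$. All claims of (i) follow.

*Parts (ii) and (iii).* In (ii), set $(e,b')=(a,b)$. In (iii), set $(e,b')=(b,a)$ and exchange $f$ with $h$. In both cases $|e|\le e_*<b_*\le b'$, where $(e_*,b_*)$ is $(a_0,b)$ or $(b,a_1)$.

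Since $e$ belongs to the spectrum of the corresponding model, $c\le(e+2)(b'+2)\le Cb'$. The potential $c/(b'-h)$ is therefore bounded in a fixed strip, which gives factorability.

Write the corresponding operator (12) as

$$P(i\eta)=-[e-f(\hat k)-W]\,h(\hat x+i\eta),\qquad W=\big[b'(e-f(\hat k))-c\big]\,h(\hat x+i\eta)^{-1}.$$

Then $\|W\|\le Cb'/R$, and $D(h(\hat x+i\eta))=\eta-\ln2+O(1/R)$. By (D),

$$G(\eta)-\eta\le\langle\ln(|e-\cos x|+Cb'/R)\rangle-\ell_{\cos}(b')+C/R.$$

If $b'\le\sqrt R$, Eq. (B1) bounds the right side by $\ell_{\cos}(e_*)-\ell_{\cos}(b_*)+O(R^{-1/4})$. If $b'>\sqrt R$, the right side is at most $\ln(C/\sqrt R)$, because $\ell_{\cos}(b')\ge\ln(b'/2)$. Both bounds are negative for large $R$.

### 2. Regime B

Constants here depend only on $f$ and $h$. Since $0<v\le\mu$, we have $\Sigma\subset[\min f,1+\mu]$, so part (iii) is empty.

Write $f(k)=F(\cos k)$. The function $F$ is analytic near $[-1,1]$, with $F'>0$ on that interval and $F'(1)=1$. It is therefore injective in a complex neighborhood of the interval. For $e\in[\min f,1+4\mu]$ and $y=F^{-1}(e)$, this gives

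$$f(k)-e=(\cos k-y)\exp\sum_nl_ne^{ink}.$$

The exponent is real, even and uniformly bounded in a fixed strip $|\operatorname{Im}k|\le2\eta_0$. Choose one $\eta_0$ for both $f$ and $h$, and take $\eta_0<\eta<3\eta_0/2$.

Put $s_f(e)=\operatorname{arccosh}\max(1,y)$, which is less than $\eta_0/2$ for small $\mu$. Then $f(\hat k)-e=M_-SM_+$, where

$$M_+=\exp\sum_{n\ge1}l_nS^n,\qquad M_-=\tfrac12(1-2yS^{-1}+S^{-2})\exp\sum_{n\le0}l_nS^n.$$

These factors have uniformly bounded inverses in $\mathcal A_\pm$. Adding a potential of size $O(\mu)$ in a strip therefore gives a factorable operator of that width. Jensen's formula gives

$$\ell_f(e)=\tau(f(\hat k)-e)+s_f(e). \tag{B3}$$

For $e>1$,

$$s_f(e)=\sqrt{2(e-1)}\,[1+O(\mu)],\qquad s_f'(e)=\frac{1+O(\mu)}{\sqrt{2(e-1)}}. \tag{B4}$$

The same statements hold for $h$.

Take $\sigma=s_h(b)-\sqrt\kappa/4$. In this strip,

$$|b-h|\ge C^{-1}[\cosh s_h(b)-\cosh\sigma]\ge\kappa/C',$$

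so $v=O(\mu)$ and $K$ is factorable. For $a\in[a_0,a_1]$, the same argument applies to $\tilde K$ with $\tilde\sigma=s_f(a)-\sqrt\kappa/4$.

Define

$$\Delta=\tau(K)-\tau(f(\hat k)-a)=\operatorname{Re}\operatorname{tr}\ln\big[1+(f(\hat k-i\eta)-a)^{-1}v(\hat x)\big],$$

and define $\tilde\Delta$ likewise. We use $|\operatorname{tr}(Yv(\hat x))|\le\|Y\|\langle|v|\rangle$, together with $1-f(x),\,1-h(x)\ge x^2/C$ on $[-\pi,\pi]$. These give

$$|\Delta|+|\partial_a\Delta|\le C\langle v\rangle\le C'\mu\sqrt\kappa.$$

On the window, they also give

$$|\tilde\Delta|\le C\mu\sqrt\kappa,\qquad|\partial_a\tilde\Delta|\le Cc\,(a-1)^{-3/2}\le C'\mu\,(a-1)^{-1/2}.$$

*Part (i).* By (B3),

$$\Gamma=s_h(b)-s_f(a)+\Delta-\tilde\Delta.$$

By (B4), $\Gamma'=-[1+O(\mu)]/\sqrt{2(a-1)}<0$. Also $\Gamma(a_0)=\sqrt{2\kappa}\,[1/2+O(\mu)]>0$, and $\Gamma(a_1)\le-\sqrt{2\mu}\,[1+O(\mu)]<0$. Both $s_f(a)$ and $s_h(b)$ exceed $\sqrt\kappa/2$, so $\sigma>\Gamma$ and $\tilde\sigma>-\Gamma$.

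*Part (ii).* Here $|b-h(x+i\eta)|\ge1/C$. Factor $b-h(\hat x+i\eta)$ out of $P(i\eta)$ on the right. Then (D), (B1) and (B3) give

$$D(P(i\eta))\le\eta+\ell_h(b)-s_h(b)+\ell_f(a)+C\sqrt c.$$

For $a<a_0$ it follows that

$$G(\eta)-\eta\le s_f(a)-s_h(b)-\Delta+C\sqrt c\le\sqrt{2\kappa}\,\big[-\tfrac12+O(\sqrt\mu)\big]<0.$$

This completes the proof of Lemma 4. ∎

## Appendix C: Completeness and absolute continuity

We adapt the counting argument of Jitomirskaya and Kachkovskiy [25] and the duality argument of Ref. [26].

**The density of states.** For each $a\in\Sigma$, Lemmas 1, 2 and 4 make $H_{\rm II}-a$ congruent to $J$ or to $\mathcal F(J)$, for some nearest-neighbor $J$. Changing $a$ to $a'$ changes the congruent operator by at most $C|a'-a|$ in norm. Therefore

$$N_J(-C|a'-a|)\le N(a')\le N_J(C|a'-a|).$$

Since $N_J$ is continuous, so is $N$. The angle $\pi[1-N(a)]$ is then uniformly distributed under $dN$, and so it is admissible for $dN$-almost every $a$.

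At such an energy $a\ne a_c$, (R) conjugates the transfer matrix to a constant rotation. A perturbation of size $E$ changes its rotation angle by $O(E)$. Hence $N_J$ is Lipschitz at $0$, and $N$ is Lipschitz at $a$. The singular part of a measure is carried by points of infinite derivative. It follows that $dN$ is absolutely continuous.

**Completeness.** For $|\theta|<\pi$, let $\mathcal E(\theta)$ be the smallest $a\in\Sigma$ with $N(a)=1-|\theta|/\pi$. Extend $\mathcal E$ periodically. Its distribution under $d\theta/2\pi$ is $dN$. For admissible $\theta$, the values $\mathcal E(\theta+n\omega)$ are all distinct.

Let $\Theta=\{\theta:\mathcal E(\theta)<a_c\}$. For $\theta\in\Theta$, let $\Pi_\theta$ be the eigenprojection of $H_{{\rm I},\theta}$ at $\mathcal E(\theta)$, and put $\Pi_\theta=0$ otherwise. This family is measurable. Section II B shows that its rank is at least one for almost every $\theta\in\Theta$.

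The operators $S^{-n}\Pi_{\theta+n\omega}S^n$ are mutually orthogonal eigenprojections of $H_{{\rm I},\theta}$. Their sum $\Pi^{\rm tot}$ satisfies $\Pi^{\rm tot}\le1_{(-\infty,a_c)}(H_{\rm I})$. On the other hand,

$$\operatorname{tr}\Pi^{\rm tot}=\int\operatorname{rank}\Pi_\theta\,\frac{d\theta}{2\pi}\ge\frac{|\Theta|}{2\pi}=N(a_c).$$

The two projections therefore coincide, and the rank is one almost everywhere on $\Theta$. So, for almost every $\theta$, translates of the eigenvectors constructed in Sec. II B form a basis of the spectral subspace below $a_c$.

**The dual model.** Choose measurably a unit vector $u^\theta$ in the range of $\Pi_\theta$, with $u^\theta=0$ outside $\Theta$. Define $U_\theta|n\rangle=S^{-n}u^{\theta+n\omega}$. Then $U\in\mathcal M$, and

$$U^*U=1_\Theta(\hat x),\qquad UU^*=1_{(-\infty,a_c)}(H_{\rm I}),\qquad H_{\rm I}U=U\mathcal E(\hat x).$$

Apply $\mathcal F^{-1}$ to these identities. For almost every $\theta$, the part of $H_{{\rm II},\theta}$ below $a_c$ is then unitarily equivalent to multiplication by $\mathcal E(k)$ on $L^2(\Theta)$. This operator is purely absolutely continuous, because $dN$ is.

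Above $a_c$, the same argument applies with the two models exchanged. The energy $a_c$ itself is almost surely not an eigenvalue, since $N$ is continuous. ∎

## Appendix D: Derivation of the localization length

Multiplication by $b-h(\hat x)$ does not change decay rates. By (7), it is therefore enough to treat $\Gamma>0$; the case $\Gamma<0$ is the same argument for the partner.

**The Lyapunov exponent.** By (13), the convex function $G$ equals $\epsilon-\Gamma$ on an interval beyond $\sigma$. On $[0,\sigma)$ its slope is therefore at most one, and $G(\epsilon)\ge\epsilon-\Gamma$. There it also equals $\gamma$, which vanishes near zero and has integer slopes. Since $\sigma>\Gamma$, the slope must reach one inside $[0,\sigma)$, and by convexity it then stays one up to $\eta$. Hence

$$\gamma(\epsilon)=\max(0,|\epsilon|-\Gamma),\qquad|\epsilon|<\sigma. \tag{D1}$$

Let $\Phi$ be the Bloch vector given by (R), so that $T(x)\Phi(x)=e^{ik}\Phi(x+\omega)$. Within the width $\sigma$, the operators $Q^{\pm1}$ preserve the strip of analyticity of a Bloch wave. By (F), Eq. (8) follows once we show that $\Phi$ extends exactly to distance $\Gamma$ on each side of the real axis.

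**No extension beyond $\Gamma$.** An extension to a line with $\Gamma<|\operatorname{Im}x|<\sigma$ would give a nonzero orbit, bounded in both directions, for almost every point of that line. By Oseledets' theorem this contradicts $\gamma>0$.

**Extension up to $\Gamma$.** For real $x$, write $(1,0)^{\mathsf T}=g(x)\Phi(x)+\overline{g(x)\Phi(x)}$, with $g$ analytic. Choose $m_0$ with $g_{m_0}\ne0$. The $n$-step transfer matrix $T_n$ satisfies

$$T_n(x-n\omega)\binom10=\Phi(x)\sum_mg_me^{imx}z_m^n+\text{c.c.},\qquad z_m=e^{i(k-m\omega)}.$$

For large $M$, let $\chi_M(z)=\sum_n\chi_{M,n}z^n$ be the polynomial of degree $4M+1$ that equals $1$ at $z_{m_0}$ and vanishes at all the other points $z_m$ and $\bar z_m$ with $|m|\le M$.

We claim that $\sup_{|z|=1}|\chi_M|=e^{o(M)}$. Admissibility keeps each zero at distance at least $M^{-C}$ from $z_{m_0}$. The function $\max(\ln|1-e^{iy}|,-C\ln M)$ has mean $o(1)$ and variation $O(\ln M)$. The points $m\omega$ have discrepancy $O(M^{-\delta})$ for some $\delta>0$. Koksma's inequality [27] then shows that the monic polynomial with these zeros has modulus at most $e^{o(M)}$ on the circle and at least $e^{-o(M)}$ at $z_{m_0}$. This proves the claim.

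Now set

$$\Phi_M(x)=\sum_n\chi_{M,n}\,T_n(x-n\omega)\binom10.$$

On the real axis, $\Phi_M$ converges exponentially fast to $g_{m_0}e^{im_0x}\Phi(x)$. On every closed substrip of $|\operatorname{Im}x|<\Gamma$, Eq. (D1) and unique ergodicity give $\|T_n\|\le e^{o(n)}$ uniformly [28]. So $\|\Phi_M\|\le e^{o(M)}$ there.

By the three-lines theorem, $\Phi_{M+1}-\Phi_M$ is exponentially small in every narrower strip. The limit extends $\Phi$ analytically to $|\operatorname{Im}x|<\Gamma$, which proves (8). ∎
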